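\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\renewcommand{\arraystretch}{1.3}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nl}{\operatorname{nl}}

\begin{document}
\title{Covering Radius of Binary Kasami Codes and Related Vectorial Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\centering\section*{Abstract}}

Let \(q=2^m\). The extended small Kasami code has parameters \([q^2,3m+1,q^2/2-q/2]\), and quadratic functions show that its covering radius is at least \(q^2/2-q\). We prove that the covering radius is larger whenever \(m\ge4\) is a power of two, by constructing an explicit quartic function at distance \(q^2/2-3q/4\) from the code. For length \(256\), we show that the covering radius lies between \(116\) and \(118\). As applications, we obtain binary linear codes with parameters \([q^2,3m+2,q^2/2-3q/4]\), together with their weight distributions, and \((n,n/2+1)\)-functions of nonlinearity \(2^{n-1}-3\cdot2^{n/2-2}\). The smallest members are a \([256,14,116]\) code and an \((8,5)\)-function of nonlinearity \(116\).

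\medskip
\noindent{\large\bf Keywords: }Covering radius; Kasami code; exponential sum; vectorial bent function; nonlinearity.

\medskip
\noindent{\bf 2010 Mathematics Subject Classification}: 94B75, 11T23, 94A60.

\section{Introduction}\label{sec:introduction}

Boolean functions that lie far from a given code are of interest in coding theory, sequence design and symmetric cryptography. We refer to \cite{CarletBook,CHLL,SP} for general accounts. The covering radius of a code \(\mathcal C\subseteq\F_2^l\) is
\[
\rho(\mathcal C)=\max_{f\in\F_2^l}d(f,\mathcal C),
\]
where \(d(f,\mathcal C)\) is the Hamming distance from \(f\) to a nearest codeword. For the first-order Reed--Muller code \(\mathrm{RM}(1,n)\), this distance is the nonlinearity of the Boolean function \(f\). For even \(n\) the covering radius is \(2^{n-1}-2^{n/2-1}\), and the functions attaining it are the bent functions of Rothaus \cite{Rothaus}. For odd \(n\ge15\), Patterson and Wiedemann \cite{PW} found functions farther from \(\mathrm{RM}(1,n)\) than any quadratic function. Schmidt \cite{Schmidt} later determined the covering radius asymptotically.

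Closely related questions arise for several outputs. An \((n,k)\)-function is a map \(F:\F_2^n\to\F_2^k\). Its components are the Boolean functions \(v\cdot F\) with \(v\ne0\), and its nonlinearity \(\nl(F)\) is the least nonlinearity of a component. If all components are bent, then \(F\) is called vectorial bent. Nyberg \cite{Nyberg91} proved that such functions exist exactly when \(n\) is even and \(k\le n/2\). For even \(n\) and \(k>n/2\), the classical constructions give nonlinearity \(2^{n-1}-2^{n/2}\), and we know of no published construction with a larger value. Chabaud and Vaudenay \cite{CV} obtained an upper bound that is effective for \(k\ge n\). Wadayama, Hada, Wakasugi and Kasahara \cite{WHWK} derived upper and lower bounds from linear codes containing \(\mathrm{RM}(1,n)\). The best nonlinearity in the range \(n/2<k\le n\) is one of the open questions discussed by Carlet \cite{CarletOpen}. Table~\ref{table1} compares the classical values with ours.

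\begin{table}[!ht]
\centering
\caption{Nonlinearity of some \((n,k)\)-functions with \(n\) even}
\label{table1}
\small
\begin{tabular}{@{}llll@{}}
\toprule
Function & Conditions & Nonlinearity & Reference\\
\midrule
vectorial bent & \(k\le n/2\) & \(2^{n-1}-2^{n/2-1}\) & \cite{Nyberg91}\\
\(z^3\) on \(\F_{2^n}\) & \(k=n\) & \(2^{n-1}-2^{n/2}\) & see \cite{CarletBook}\\
\(z^{-1}\) on \(\F_{2^n}\) & \(k=n\) & \(2^{n-1}-2^{n/2}\) & \cite{LW,Nyberg93}\\
\((z^{2^{n/2}+1},f(z))\) & \(k=n/2+1\), \(n=2^j\ge8\) & \(2^{n-1}-\frac34\,2^{n/2}\) & This paper\\
\bottomrule
\end{tabular}
\end{table}

The two subjects meet in the code spanned by \(\mathrm{RM}(1,n)\) and the components of a vectorial bent function. Ding, Munemasa and Tonchev \cite{DMT} characterized vectorial bent functions by the weight enumerator of this code. Meidl, Polujan and Pott \cite{MPP} showed that a further output can be added, keeping all components bent, exactly when the code has covering radius \(2^{n-1}-2^{n/2-1}\). At \(k=n/2\) this is ruled out by Nyberg's parity argument, of which Beierle and K\"olsch \cite{BK} recently gave a quantitative form. These results leave open how far the covering radius drops at that point.

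The standard example with \(k=n/2\) is the norm \(z\mapsto z^{q+1}\) from \(\F_{q^2}\) to \(\F_q\), where \(q=2^m\) and \(n=2m\). Its code is
\begin{equation}\label{eq:kasami}
\K_m=\left\{\left(\Tr_1^{2m}(az)+\Tr_1^m(bz^{q+1})+\epsilon\right)_{z\in\F_{q^2}}:a\in\F_{q^2},\ b\in\F_q,\ \epsilon\in\F_2\right\}.
\end{equation}
This is the extended small Kasami code, which underlies the small Kasami set of sequences \cite{Kasami,SP}. Quadratic functions give the lower bound
\begin{equation}\label{eq:quadratic-bound}
\rho(\K_m)\ge\frac{q^2}{2}-q.
\end{equation}
No quadratic function and no function with Niho exponents gives more (Remark~\ref{rem:divisible}). Strict inequality in \eqref{eq:quadratic-bound} means precisely that one output can be added to the norm so that the nonlinearity stays above \(2^{n-1}-2^{n/2}\).

In this paper we show that \eqref{eq:quadratic-bound} is not the covering radius in general. For every power of two \(m\ge4\), we construct a Boolean function of degree four which proves
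\[
\rho(\K_m)\ge\frac{q^2}{2}-\frac{3q}{4}.
\]
The main step is the case \(m=4\). There an identity over \(\F_{16}\) turns each relevant exponential sum into the sum of a four-variable bent function altered at a single point. The altered point moves with the coefficient \(b\) in \eqref{eq:kasami}, and its motion absorbs the terms that would otherwise destroy bentness. A doubling construction then passes from \(m\) to \(2m\). All proofs can be checked by hand. We do not determine \(\rho(\K_m)\) exactly, but for length \(256\) we obtain \(116\le\rho(\K_4)\le118\), whereas \eqref{eq:quadratic-bound} gives \(112\).

Adjoining our function to \(\K_m\) yields a linear code with parameters \([q^2,3m+2,q^2/2-3q/4]\), whose weight distribution we compute. It also yields the vectorial functions in the last row of Table~\ref{table1}.

Section~\ref{sec:preliminaries} collects notation and auxiliary lemmas. Section~\ref{sec:radius} contains the construction and the bounds on \(\rho(\K_m)\). The resulting codes and vectorial functions are described in Section~\ref{sec:codes}, and Section~\ref{conclusion} gives a summary. The identity over \(\F_{16}\) is proved in Appendix~A.

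\section{Preliminaries}\label{sec:preliminaries}
The following notation is used in the rest of the paper.

\smallskip
\begin{tabular}{@{}c l l@{}}
\textbullet & \(q\) & \(q=2^m\), where \(m\ge3\) is an integer\\
\textbullet & \(\Tr_{l_1}^{l_2}\) & trace from \(\F_{2^{l_2}}\) onto its subfield \(\F_{2^{l_1}}\)\\
\textbullet & \(\Tr\), \(\tr\) & abbreviations of \(\Tr_1^4\) and \(\Tr_1^2\)\\
\textbullet & \(\bar z\), \(N(z)\) & \(\bar z=z^q\) and \(N(z)=z\bar z\), for \(z\in\F_{q^2}\)\\
\textbullet & \(\chi(z)\) & \(\chi(z)=(-1)^{\Tr_1^{2m}(z)}\), for \(z\in\F_{q^2}\)\\
\textbullet & \(\omega\) & an element of \(\F_4\) with \(\omega^2+\omega+1=0\)\\
\textbullet & \(\zeta\) & a root in \(\F_{16}\) of \(X^2+\omega X+1\)\\
\textbullet & \(\delta_p\) & Boolean function equal to \(1\) at \(p\) and \(0\) elsewhere\\
\textbullet & \(f\equiv g\) & the Boolean function \(f+g\) is affine over \(\F_2\)\\
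\end{tabular}
\smallskip

The polynomial \(X^2+\omega X+1\) has no root in \(\F_4\). Its roots are therefore \(\zeta\) and \(\zeta^4\), and Vieta's formulas give
\begin{equation}\label{eq:zeta}
\zeta^5=1,\qquad \zeta+\zeta^4=\omega.
\end{equation}

We identify a Boolean function \(f\) on \(\F_{q^2}\) with its vector of values. For \(a\in\F_{q^2}\) and \(b\in\F_q\), put
\[
S_f(a,b)=\sum_{z\in\F_{q^2}}(-1)^{f(z)+\Tr_1^{2m}(az)+\Tr_1^m(bN(z))},\qquad M(f)=\max_{a,b}|S_f(a,b)|.
\]
The two codewords in \eqref{eq:kasami} with parameters \(a,b\) are at distances \((q^2\pm S_f(a,b))/2\) from \(f\). Hence
\begin{equation}\label{eq:distance}
d(f,\K_m)=\frac{q^2-M(f)}2.
\end{equation}
For each fixed \(b\), Parseval's identity reads
\begin{equation}\label{eq:parseval}
\sum_{a\in\F_{q^2}}S_f(a,b)^2=q^4.
\end{equation}

Our constructions are easier to state in two variables. For a Boolean function \(h\) on \(\F_q\times\F_q\) and \(a,b,c\in\F_q\), put
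\begin{equation}\label{eq:T}
T_h(a,b,c)=\sum_{x,y\in\F_q}(-1)^{h(x,y)+\Tr_1^m(ax+bxy+cy)}.
\end{equation}

\begin{lemma}\label{lem:coordinates}
Choose \(\theta\in\F_{q^2}\) with \(\theta+\bar\theta=1\), and define \(f(x+\theta y)=h(x,y)\) for \(x,y\in\F_q\). Then, for each \(b\in\F_q\), the multisets \(\{S_f(a,b):a\in\F_{q^2}\}\) and \(\{T_h(a,b,c):a,c\in\F_q\}\) are equal.
\end{lemma}

\begin{proof}
Since \(\theta\notin\F_q\), the map \((x,y)\mapsto x+\theta y\) is a linear bijection. We have \(N(x+\theta y)=x^2+xy+N(\theta)y^2\). Thus \(\Tr_1^m(bN(x+\theta y))\) differs from \(\Tr_1^m(bxy)\) by an \(\F_2\)-linear function. It follows that both multisets consist of the sums \(\sum_{x,y}(-1)^{h(x,y)+\Tr_1^m(bxy)+\ell(x,y)}\), with \(\ell\) running once through all linear Boolean functions.
\end{proof}

The next lemma is Nyberg's parity argument, applied to the norm.

\begin{lemma}[\cite{Nyberg91}]\label{lem:nyberg}
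Every Boolean function \(f\) on \(\F_{q^2}\) satisfies \(M(f)>q\).
\end{lemma}

\begin{proof}
Otherwise \eqref{eq:parseval} forces \(S_f(a,b)=\pm q\) for all \(a,b\). Since \(q\) is even, \(\sum_bS_f(0,b)\) is then an even multiple of \(q\). On the other hand, \(N(z)=0\) only for \(z=0\), so summing over \(b\) first gives \(\sum_bS_f(0,b)=q(-1)^{f(0)}\). This is a contradiction.
\end{proof}

\begin{remark}\label{rem:divisible}
For \(h(x,y)=\Tr_1^m(xy^2)\), only the roots of \(y^2+by+a\) contribute to \eqref{eq:T}. Hence \(|T_h|\le2q\), which gives \eqref{eq:quadratic-bound}. By Lemma~\ref{lem:nyberg}, a function \(f\) can improve on this only if some \(S_f(a,b)\) is not divisible by \(q\). This excludes quadratic functions. It also excludes functions with Niho exponents, that is, functions linear on each of the \(q+1\) lines \(u\F_q\): each line contributes \(0\) or \(q\), and the origin is counted \(q\) times too often.
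\end{remark}

We shall use two standard facts about a quadratic form \(g:\F_2^{2r}\to\F_2\) with polar form \(B(x,s)=g(x+s)+g(x)+g(s)\); see \cite[Chapter~15]{MS}. First, if \(B\) is nondegenerate, then \(g\) is bent. This means that \(\sum_x(-1)^{g(x)+\ell(x)}=\pm2^r\) for every affine \(\ell\). Second, the substitution \(x\mapsto x+s\) gives
\begin{equation}\label{eq:square}
\sum_x(-1)^{g(x)+B(x,s)}=(-1)^{g(s)}\sum_x(-1)^{g(x)}.
\end{equation}
The first application is the well-known transform of the norm form.

\begin{lemma}\label{lem:norm}
For every \(t\in\F_{q^2}\),
\[
\sum_{x\in\F_{q^2}}(-1)^{\Tr_1^m(N(x))+\Tr_1^{2m}(tx)}=-q\,(-1)^{\Tr_1^m(N(t))}.
\]
Moreover, \(\Tr_1^m(bN(x))\) is bent for every \(b\in\F_q^*\).
\end{lemma}

\begin{proof}
The norm takes each nonzero value \(q+1\) times, so the sum for \(t=0\) is \(1-(q+1)=-q\). The polar form of \(\Tr_1^m(N(x))\) is \(\Tr_1^{2m}(x\bar s)\), and \eqref{eq:square} with \(s=\bar t\) gives the formula. For the last assertion, write \(b=N(\lambda)\), so that \(bN(x)=N(\lambda x)\).
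\end{proof}

The remaining two lemmas concern \(\F_{16}\). Note that \(y^5\in\F_4\) for every \(y\in\F_{16}\), and that \(\Tr(1)=\tr(1)=0\).

\begin{lemma}\label{lem:bent16}
Let \(\eta\in\F_{16}\) satisfy \(\eta^5=1\), and let \(\gamma\in\F_4^*\). Then \(\Tr(\eta y^3)+\tr(\gamma y^5)\) is bent on \(\F_{16}\).
\end{lemma}

\begin{proof}
Since \((\eta^2y)^3=\eta y^3\) and \((\eta^2y)^5=y^5\), we may assume \(\eta=1\). The polar form is then
\begin{equation}\label{eq:polar16}
\Tr(y^2s+ys^2)+\tr\bigl(\gamma(y^4s+ys^4)\bigr)=\Tr\bigl(y(s^2+s^8+\gamma s^4)\bigr).
\end{equation}
If it vanishes for all \(y\), then \(\gamma s^4=(s+s^4)^2\). The right-hand side lies in \(\F_4\), so \(s\in\F_4\). But then \(s+s^4=0\), and hence \(s=0\).
\end{proof}

For \(\eta=\gamma=1\) we obtain
\[
e(x)=\Tr(x^3)+\tr(x^5).
\]
This is the second elementary symmetric function of the conjugates of \(x\). Its analogue in odd degree is the form used in the construction of Kerdock codes \cite{HKCSS}.

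\begin{lemma}\label{lem:e}
There is a fixed sign \(\sigma\in\{1,-1\}\) such that, for all \(t\in\F_{16}\),
\[
\sum_{x\in\F_{16}}(-1)^{e(x)+\Tr(tx)}=4\sigma\,(-1)^{e(t)+\Tr(t)}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bent16}, the sum for \(t=0\) equals \(4\sigma\) for some sign \(\sigma\). By \eqref{eq:polar16}, the polar form of \(e\) is \(B(x,s)=\Tr(x(s+\Tr(s)))\). Put \(s=t+\Tr(t)\). Then \(\Tr(s)=\Tr(t)\), so \(B(x,s)=\Tr(tx)\). Since \(e(1)=0\) and \(B(t,1)=\Tr(t)\), we have \(e(s)=e(t)+\Tr(t)\) for both values of \(\Tr(t)\). Now apply \eqref{eq:square}.
\end{proof}

\section{Covering radius of Kasami codes}\label{sec:radius}
We first treat the code of length \(256\). We then pass to larger fields and add an upper bound.

\subsection{The code of length 256}\label{subsec:256}
In this subsection \(q=16\). Define three quadratic forms on \(\F_{16}\) by
\[
P(y)=\tr(y^5),\qquad Q(y)=\Tr(\omega y^3),\qquad R(y)=\Tr(\zeta y^3)+\tr(\omega y^5).
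\]
Regarding the values of \(Q\) as elements of \(\F_2\subset\F_{16}\), we set
\begin{equation}\label{eq:h}
h(x,y)=e\bigl(x+Q(y)+\omega y^4\bigr)+R(y)+\delta_0(y),\qquad x,y\in\F_{16}.
\end{equation}
The first term equals \(e(x+\omega y^4)+Q(y)\Tr(x+\omega y^4)\), which has algebraic degree at most three. Since \(\delta_0\) has degree four, so does \(h\).

The form \(R\) is chosen so that it stays bent when \(P\) or \(Q\) is added.

\begin{lemma}\label{lem:four-forms}
For all \(\alpha,\beta\in\F_2\), the form \(R+\alpha Q+\beta P\) is bent.
\end{lemma}

\begin{proof}
This form is \(\Tr((\zeta+\alpha\omega)y^3)+\tr((\omega+\beta)y^5)\). By \eqref{eq:zeta}, the coefficient \(\zeta+\alpha\omega\) is \(\zeta\) or \(\zeta^4\), so it is a fifth root of unity. Also \(\omega+\beta\in\F_4^*\). Hence Lemma~\ref{lem:bent16} applies.
\end{proof}

The construction rests on the following identity.

\begin{lemma}\label{lem:key}
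Let \(b\in\F_{16}\) and \(p=(\omega^2b+\omega b^4)^2\). As functions of \(y\in\F_{16}\),
\begin{equation}\label{eq:key}
e(by)+\Tr(by)Q(y)+\Tr(\omega by^5)+\delta_0(y)\equiv\delta_p(y)+Q(b)Q(y)+\Tr(\omega b)P(y).
\end{equation}
\end{lemma}

\begin{proof}
The computation is carried out in Appendix~A.
\end{proof}

These two lemmas determine the possible values of the sums attached to \(h\).

\begin{theorem}\label{thm:256}
For the function \(h\) in \eqref{eq:h} and all \(a,b,c\in\F_{16}\),
\[
T_h(a,b,c)\in\{-24,-8,8,24\}.
\]
\end{theorem}

\begin{proof}
Put \(\varphi(y)=Q(y)+\omega y^4\). For each fixed \(y\), replace \(x\) by \(x+\varphi(y)\) in \eqref{eq:T}, and evaluate the sum over \(x\) by Lemma~\ref{lem:e} with \(t=a+by\). This gives
\begin{equation}\label{eq:reduced}
T_h(a,b,c)=4\sigma\sum_{y\in\F_{16}}(-1)^{g(y)},
\end{equation}
where
\[
g(y)=e(a+by)+\Tr(a+by)+\Tr\bigl((a+by)\varphi(y)\bigr)+R(y)+\delta_0(y)+\Tr(cy).
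\]
Since \(e\) is quadratic, \(e(a+by)\equiv e(by)\). Since \(Q(y)\in\F_2\),
\[
\Tr\bigl((a+by)\varphi(y)\bigr)=\Tr(a)Q(y)+\Tr(by)Q(y)+\Tr(\omega ay^4)+\Tr(\omega by^5),
\]
and the third term on the right is linear in \(y\). Therefore
\[
g(y)\equiv\bigl[e(by)+\Tr(by)Q(y)+\Tr(\omega by^5)+\delta_0(y)\bigr]+\Tr(a)Q(y)+R(y).
\]
Applying Lemma~\ref{lem:key} to the bracket, we obtain \(g=g_0+\delta_p\) with
\[
g_0\equiv R+\bigl(Q(b)+\Tr(a)\bigr)Q+\Tr(\omega b)P.
\]
By Lemma~\ref{lem:four-forms}, \(\sum_y(-1)^{g_0(y)}=\pm4\). The functions \(g\) and \(g_0\) differ at exactly one point, so their sums differ by \(\pm2\). Hence \(\sum_y(-1)^{g(y)}\in\{\pm2,\pm6\}\), and \eqref{eq:reduced} completes the proof.
\end{proof}

\subsection{Codes over larger fields}\label{subsec:doubling}
The next proposition converts a function for \(\K_m\) into one for \(\K_{2m}\). In its statement, \(T_H\) is the sum \eqref{eq:T} formed over \(\F_{q^2}\) in place of \(\F_q\).

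\begin{proposition}\label{prop:doubling}
Let \(f\) be a Boolean function on \(\F_{q^2}\), and define
\[
H(x,y)=\Tr_1^m(N(x))+f(y),\qquad x,y\in\F_{q^2}.
\]
Then, for all \(a,b,c\in\F_{q^2}\),
\[
T_H(a,b,c)=-q\,(-1)^{\Tr_1^m(N(a))}\,S_f\bigl(c+\bar ab,\,N(b)\bigr).
\]
\end{proposition}

\begin{proof}
Summing over \(x\) by Lemma~\ref{lem:norm}, with \(t=a+by\), gives
\[
T_H(a,b,c)=-q\sum_{y\in\F_{q^2}}(-1)^{f(y)+\Tr_1^m(N(a+by))+\Tr_1^{2m}(cy)}.
\]
It remains to substitute
\[
\Tr_1^m(N(a+by))=\Tr_1^m(N(a))+\Tr_1^{2m}(\bar aby)+\Tr_1^m(N(b)N(y)).\qedhere
\]
\end{proof}

Starting from Theorem~\ref{thm:256}, we now obtain the main result.

\begin{theorem}\label{thm:main}
Let \(m\ge4\) be a power of two. There is a Boolean function \(f_m\) of algebraic degree four on \(\F_{q^2}\) with the following property. For each fixed \(b\in\F_q\), as \(a\) runs through \(\F_{q^2}\),
\begin{equation}\label{eq:distribution}
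|S_{f_m}(a,b)|=
\left\{
\begin{array}{lll}
q/2,&\text{occurs }5q^2/8&\text{times},\\
3q/2,&\text{occurs }3q^2/8&\text{times}.
\end{array}
\right.
\end{equation}
Consequently,
\[
\rho(\K_m)\ge d(f_m,\K_m)=\frac{q^2}2-\frac{3q}4.
\]
\end{theorem}

\begin{proof}
We first construct \(f_m\) of degree four with \(|S_{f_m}(a,b)|\in\{q/2,3q/2\}\) for all \(a,b\). Let \(f_4\) correspond to \eqref{eq:h} under Lemma~\ref{lem:coordinates}. It has this property by Theorem~\ref{thm:256}.

Given \(f_m\), form \(H\) as in Proposition~\ref{prop:doubling} with \(f=f_m\). Then \(H\) has degree four and \(|T_H|\) takes values in \(\{q^2/2,3q^2/2\}\). Lemma~\ref{lem:coordinates}, with \(q^2\) in place of \(q\), turns \(H\) into the required function \(f_{2m}\) on \(\F_{q^4}\). The change of variables is linear, so it preserves the degree.

For fixed \(b\), let \(\nu\) be the number of \(a\) with \(|S_{f_m}(a,b)|=3q/2\). By \eqref{eq:parseval},
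\[
\frac{9q^2}{4}\,\nu+\frac{q^2}4\,(q^2-\nu)=q^4,
\]
so \(\nu=3q^2/8\). The last assertion follows from \eqref{eq:distance}.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:nyberg}, the distance of \(f_m\) from \(\K_m\) is the largest possible among functions whose sums \(S_f(a,b)\) are all divisible by \(q/2\).
\end{remark}

In the other direction, a congruence modulo \(8\) strengthens Lemma~\ref{lem:nyberg} slightly.

\begin{proposition}\label{prop:upper}
For every \(m\ge3\), we have \(\rho(\K_m)\le q^2/2-q/2-2\).
\end{proposition}

\begin{proof}
The sums \(S_f(a,b)\) are even, so by \eqref{eq:distance} it suffices to exclude \(M(f)\le q+2\). Suppose that \(f\) satisfies this inequality. Recall that a Boolean function of degree less than \(2m\) on \(\F_{q^2}\) has even weight. In particular, all codewords of \(\K_m\) have even weight. If \(f\) also had even weight, all the sums \(S_f(a,b)\) would be divisible by \(4\). This would give \(M(f)\le q\), contrary to Lemma~\ref{lem:nyberg}. Thus \(f\) has odd weight.

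Let \(p\) be the sum of the elements in the support of \(f\). Fix \(b\in\F_q\), put \(g(z)=f(z)+\Tr_1^m(bN(z))\), and let \(D\) be the support of \(g\). Then \(|D|\) is odd. For every \(a\), the product \(\Tr_1^m(bN(z))\Tr_1^{2m}(az)\) has degree at most three and hence even weight. So the support of \(\Tr_1^m(bN(z))\) sums to zero, and the elements of \(D\) sum to \(p\). It follows that \(\sum_{z\in D}(z+p)=0\). For every \(a\), the number of \(z\in D\) with \(\chi(a(z+p))=-1\) is therefore even, and
\[
\chi(ap)S_f(a,b)=\sum_{z\in\F_{q^2}}\chi(a(z+p))-2\sum_{z\in D}\chi(a(z+p))
\]
is congruent to \(-2|D|\) modulo \(8\).

Choose \(\kappa\in\{1,-1\}\) so that all the numbers \(X(a)=\kappa\chi(ap)S_f(a,b)\) are congruent to \(2\) modulo \(8\). Since \(8\mid q\) and \(|X(a)|\le q+2\), we have \(|X(a)-2|\le q\). By Fourier inversion the mean of \(X(a)\) is \(\kappa(-1)^{g(p)}\), and by \eqref{eq:parseval} the mean of \(X(a)^2\) is \(q^2\). Hence the mean of \((X(a)-2)^2\) is
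\[
q^2-4\kappa(-1)^{g(p)}+4\ge q^2.
\]
This forces \(\kappa=(-1)^{g(p)}\) and \(X(a)-2=\pm q\) for every \(a\). Consequently,
\[
S_{f+\delta_p}(a,b)=S_f(a,b)-2(-1)^{g(p)}\chi(ap)=\kappa\chi(ap)\bigl(X(a)-2\bigr)=\pm q.
\]
The point \(p\) does not depend on \(b\), so \(M(f+\delta_p)=q\). This contradicts Lemma~\ref{lem:nyberg}.
\end{proof}

Taking \(m=4\) in Theorem~\ref{thm:main} and Proposition~\ref{prop:upper} gives the following.

\begin{corollary}\label{cor:256}
The covering radius of the extended small Kasami code of length \(256\) is \(116\), \(117\) or \(118\).
\end{corollary}

\section{Related Linear Codes and Vectorial Boolean Functions}\label{sec:codes}
Throughout this section, \(m\ge4\) is a power of two and \(f_m\) is the function of Theorem~\ref{thm:main}.

\subsection{A family of binary linear codes}
Adjoining \(f_m\) to the Kasami code gives the linear code
\[
\mathcal C_m=\K_m\cup(f_m+\K_m).
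\]

\begin{theorem}\label{thm:code}
The code \(\mathcal C_m\) has parameters \([q^2,\ 3m+2,\ q^2/2-3q/4]\). Table~\ref{tab:weights} gives its weight distribution.
\end{theorem}

\begin{table}[!ht]
\centering
\caption{Weights of \(\mathcal C_m\)}
\label{tab:weights}
\begin{tabular}{@{}ll@{}}
\toprule
Weight & Number of codewords of each weight\\
\midrule
\(0,\ q^2\) & \(1\)\\
\(q^2/2\pm3q/4\) & \(3q^3/8\)\\
\(q^2/2\pm q/2\) & \(q^2(q-1)\)\\
\(q^2/2\pm q/4\) & \(5q^3/8\)\\
\(q^2/2\) & \(2(q^2-1)\)\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
The words in \eqref{eq:kasami} with \(b=0\) are the affine functions. They account for the first and last rows of the table. If \(b\ne0\), Lemma~\ref{lem:norm} shows that the two choices of \(\epsilon\) give one word of each weight \(q^2/2\pm q/2\). There are \(q^2(q-1)\) such pairs \((a,b)\). In particular, only \(a=b=\epsilon=0\) gives the zero word, so \(\dim\K_m=3m+1\).

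Since \(f_m\notin\K_m\), we have \(\dim\mathcal C_m=3m+2\). In the coset \(f_m+\K_m\), each pair \((a,b)\) gives one word of each weight \((q^2\pm|S_{f_m}(a,b)|)/2\). Summing the frequencies in \eqref{eq:distribution} over the \(q\) values of \(b\) gives the second and fourth rows.
\end{proof}

\subsection{Vectorial functions with \(n/2+1\) outputs}
In terms of vectorial functions, the construction adds one output to the norm.

\begin{theorem}\label{thm:vectorial}
Let \(n\ge8\) be a power of two and \(m=n/2\). The \((n,n/2+1)\)-function
\[
F:\F_{q^2}\longrightarrow\F_q\times\F_2,\qquad F(z)=\bigl(z^{q+1},f_m(z)\bigr),
\]
has algebraic degree four and nonlinearity \(2^{n-1}-3\cdot2^{n/2-2}\). Exactly \(2^{n/2}-1\) of its components are bent.
\end{theorem}

\begin{proof}
The \(q-1\) components \(\Tr_1^m(bN(z))\) with \(b\ne0\) are bent by Lemma~\ref{lem:norm}. The remaining components are \(f_m(z)+\Tr_1^m(bN(z))\) with \(b\in\F_q\). Each has degree four and, by \eqref{eq:distribution}, nonlinearity \(q^2/2-3q/4\).
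\end{proof}

\begin{example}
Let \(\F_{16}=\F_2(\xi)\) with \(\xi^4=\xi+1\). We may take \(\omega=\xi^5\) and \(\zeta=\xi^6\), since \(\xi^6+\xi^9=\xi^5\). As \(\delta_0(y)=y^{15}+1\), the function \eqref{eq:h} becomes
\[
h(x,y)=e\bigl(x+\Tr(\xi^5y^3)+\xi^5y^4\bigr)+\Tr(\xi^6y^3)+\tr(\xi^5y^5)+y^{15}+1.
\]
The \((8,5)\)-function \((x,y)\mapsto(xy,h(x,y))\) has nonlinearity \(116\), compared with \(112\) for the inverse function on \(\F_{256}\). The code \(\mathcal C_4\) has parameters \([256,14,116]\) and weight enumerator
\[
1+1536(Z^{116}+Z^{140})+3840(Z^{120}+Z^{136})+2560(Z^{124}+Z^{132})+510Z^{128}+Z^{256}.
\]
The next member of the family is a \((16,9)\)-function of nonlinearity \(32576\), compared with \(32512\) for the inverse function.
\end{example}

\section{Conclusion}\label{conclusion}
We have shown that the covering radius of the extended small Kasami code \(\K_m\) is not attained by quadratic functions when \(m\ge4\) is a power of two. With \(q=2^m\), our results for these \(m\) are the following.
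\begin{itemize}
\item An explicit quartic function lies at distance \(q^2/2-3q/4\) from \(\K_m\), and the absolute values of its exponential sums have a known two-valued distribution (Theorem~\ref{thm:main}).
\item For length \(256\), the covering radius lies between \(116\) and \(118\) (Corollary~\ref{cor:256}).
\item The Kasami code is contained in a linear \([q^2,3m+2,q^2/2-3q/4]\) code with an explicit weight distribution (Theorem~\ref{thm:code}).
\item The norm function extends to an \((n,n/2+1)\)-function whose nonlinearity exceeds \(2^{n-1}-2^{n/2}\) by \(2^{n/2-2}\) (Theorem~\ref{thm:vectorial}).
\end{itemize}
We have not found the exact value of \(\rho(\K_m)\), and we do not improve \eqref{eq:quadratic-bound} when \(m\) is not a power of two. By Proposition~\ref{prop:doubling}, an improvement for one such \(m\) would carry over to all \(2^jm\). Our results say nothing about \((n,n)\)-functions.

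\section*{Appendix A: Proof of Lemma~\ref{lem:key}}
Fix \(b\in\F_{16}\) and put
\[
u=\omega^2b+\omega b^4,\qquad t=b+b^4\in\F_4,
\]
so that \(p=u^2\). We use \(\omega^3=1\), \(\omega+\omega^2=1\) and \(y^{16}=y\) freely. We also use the transitivity of the trace in the form
\begin{equation}\label{eq:transitive}
\Tr(bv)=\tr(tv)\qquad(v\in\F_4).
\end{equation}

\smallskip
\noindent\textbf{Step 1: Expand the two point functions.}
We claim that
\begin{equation}\label{eq:two-points}
\delta_0(y)+\delta_p(y)\equiv\Tr(uy^7)+\Tr(u^9y^3)+\tr(u^5y^5).
\end{equation}
If \(u=0\), both sides vanish. Otherwise put \(z=y/p=u^{13}y\). Then \(\delta_0(y)=1+z^{15}\) and \(\delta_p(y)=1+(1+z)^{15}\). All the binomial coefficients \(\binom{15}{i}\) are odd, so
\[
\delta_0(y)+\delta_p(y)=\sum_{i=0}^{14}z^i=1+\Tr(z)+\Tr(z^3)+\tr(z^5)+\Tr(z^7).
\]
Here we have grouped the nonzero exponents into the cyclotomic cosets \(\{1,2,4,8\}\), \(\{3,6,12,9\}\), \(\{5,10\}\) and \(\{7,14,13,11\}\). Since \(u^{15}=1\), we have \(z^3=u^9y^3\), \(z^5=u^5y^5\) and \(z^7=uy^7\). This proves \eqref{eq:two-points}.

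\smallskip
\noindent\textbf{Step 2: Expand the cubic term.}
From \(Q(y)=\omega y^3+\omega^2y^6+\omega y^{12}+\omega^2y^9\) and \(Q(y)\in\F_2\), we obtain
\[
\Tr(by)Q(y)=\Tr\bigl(byQ(y)\bigr)=\Tr(\omega by^4)+\Tr(\omega^2by^7)+\Tr(\omega by^{13})+\Tr(\omega^2by^{10}).
\]
The first term is linear. Raising the argument of the third to the fourth power turns it into \(\Tr(\omega b^4y^7)\). By \eqref{eq:transitive}, the fourth is \(\tr(\omega^2ty^{10})\), and squaring its argument gives \(\tr(\omega t^2y^5)\). Hence
\begin{equation}\label{eq:cubic}
\Tr(by)Q(y)\equiv\Tr(uy^7)+\tr(\omega t^2y^5).
\end{equation}

\smallskip
\noindent\textbf{Step 3: Add the expansions.}
We have \(e(by)=\Tr(b^3y^3)+\tr(b^5y^5)\), and \eqref{eq:transitive} gives \(\Tr(\omega by^5)=\tr(\omega ty^5)\). The terms \(\Tr(uy^7)\) in \eqref{eq:two-points} and \eqref{eq:cubic} cancel. Therefore
\begin{equation}\label{eq:AB}
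e(by)+\Tr(by)Q(y)+\Tr(\omega by^5)+\delta_0(y)+\delta_p(y)\equiv\Tr(A_3y^3)+\tr(A_5y^5),
\end{equation}
where
\[
A_3=b^3+u^9,\qquad A_5=b^5+u^5+\omega t^2+\omega t.
\]

\smallskip
\noindent\textbf{Step 4: Evaluate the two coefficients.}
Since \(u^4=\omega b+\omega^2b^4\) and \(u^8=\omega^2b^2+\omega b^8\), we find
\[
\begin{aligned}
u^5&=(\omega^2b+\omega b^4)(\omega b+\omega^2b^4)=b^2+(\omega+\omega^2)b^5+b^8=t^2+b^5,\\
u^9&=(\omega^2b+\omega b^4)(\omega^2b^2+\omega b^8)=\omega b^3+b^9+b^6+\omega^2b^{12}.
\end{aligned}
\]
It follows that
\[
\begin{aligned}
A_3&=\omega^2b^3+b^6+\omega^2b^{12}+b^9=\omega Q(b),\\
A_5&=\omega^2t^2+\omega t=\tr(\omega t)=\Tr(\omega b).
\end{aligned}
\]
Both \(Q(b)\) and \(\Tr(\omega b)\) lie in \(\F_2\). The right-hand side of \eqref{eq:AB} is therefore \(Q(b)Q(y)+\Tr(\omega b)P(y)\), which proves \eqref{eq:key}. \hfill\(\square\)

\begin{thebibliography}{99}

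\bibitem{BK} C. Beierle and L. K\"olsch, Linearity bounds for APN functions, arXiv:2609.35689, 2026.

\bibitem{CarletOpen} C. Carlet, Open questions on nonlinearity and on APN functions, in \emph{Arithmetic of Finite Fields (WAIFI 2014)}, LNCS 9061, Springer, 2015, 83--107.

\bibitem{CarletBook} C. Carlet, \emph{Boolean Functions for Cryptography and Coding Theory}, Cambridge University Press, 2021.

\bibitem{CV} F. Chabaud and S. Vaudenay, Links between differential and linear cryptanalysis, in \emph{EUROCRYPT '94}, LNCS 950, Springer, 1995, 356--365.

\bibitem{CHLL} G. Cohen, I. Honkala, S. Litsyn and A. Lobstein, \emph{Covering Codes}, North-Holland, 1997.

\bibitem{DMT} C. Ding, A. Munemasa and V. D. Tonchev, Bent vectorial functions, codes and designs, \emph{IEEE Trans. Inf. Theory} 65 (2019), 7533--7541.

\bibitem{HKCSS} A. R. Hammons, P. V. Kumar, A. R. Calderbank, N. J. A. Sloane and P. Sol\'e, The \(\mathbb Z_4\)-linearity of Kerdock, Preparata, Goethals, and related codes, \emph{IEEE Trans. Inf. Theory} 40 (1994), 301--319.

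\bibitem{Kasami} T. Kasami, Weight distribution formula for some class of cyclic codes, Report R-285, Coordinated Science Laboratory, University of Illinois, 1966.

\bibitem{LW} G. Lachaud and J. Wolfmann, The weights of the orthogonals of the extended quadratic binary Goppa codes, \emph{IEEE Trans. Inf. Theory} 36 (1990), 686--692.

\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}, North-Holland, 1977.

\bibitem{MPP} W. Meidl, A. A. Polujan and A. Pott, Linear codes and incidence structures of bent functions and their generalizations, arXiv:2012.06866, 2020.

\bibitem{Nyberg91} K. Nyberg, Perfect nonlinear S-boxes, in \emph{EUROCRYPT '91}, LNCS 547, Springer, 1991, 378--386.

\bibitem{Nyberg93} K. Nyberg, Differentially uniform mappings for cryptography, in \emph{EUROCRYPT '93}, LNCS 765, Springer, 1994, 55--64.

\bibitem{PW} N. J. Patterson and D. H. Wiedemann, The covering radius of the \((2^{15},16)\) Reed--Muller code is at least 16276, \emph{IEEE Trans. Inf. Theory} 29 (1983), 354--356.

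\bibitem{Rothaus} O. S. Rothaus, On ``bent'' functions, \emph{J. Combin. Theory Ser. A} 20 (1976), 300--305.

\bibitem{SP} D. V. Sarwate and M. B. Pursley, Crosscorrelation properties of pseudorandom and related sequences, \emph{Proc. IEEE} 68 (1980), 593--619.

\bibitem{Schmidt} K.-U. Schmidt, Asymptotically optimal Boolean functions, \emph{J. Combin. Theory Ser. A} 164 (2019), 50--59.

\bibitem{WHWK} T. Wadayama, T. Hada, K. Wakasugi and M. Kasahara, Upper and lower bounds on maximum nonlinearity of \(n\)-input \(m\)-output Boolean function, \emph{Des. Codes Cryptogr.} 23 (2001), 23--34.

\end{thebibliography}

\end{document}
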